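\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tbb{\overline{tb}}
\DeclareMathOperator\rot{rot}

\begin{document}

\title{Legendrian cable links at every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Legendrian cable links of a uniformly thick knot type for every cabling slope, extending work of Chatterjee, Etnyre, Min, and Rodewald. The main step applies to any knot type, under a condition on the slope that is also necessary. It shows that the components of a Legendrian cable link have a canonical common destabilization, and that this knot and the classical invariants determine the link. For integer slopes the classification uses only the Legendrian representatives of the companion. For other slopes it also uses the isotopy classes of certain solid tori. We prove that these carry no extra information for connected sums of uniformly thick knots and for negative even twist knots.
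\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Most classification results for Legendrian links in the standard contact $S^3$ concern cables. Ding and Geiges \cite{DG} treated links formed by an unknot and one of its cables. Dalton, Etnyre, and Traynor \cite{DET} treated torus links, and cable links of knot types that are both uniformly thick and Legendrian simple. Chatterjee, Etnyre, Min, and Rodewald \cite{CEMR} then dropped the simplicity assumption. They classified the $(np,nq)$-cables of any knot type when $q/p$ is large, and obtained partial results at the other slopes for uniformly thick knot types. For integer slopes, their results do not cover all stabilizations of an $n$-copy. For non-integer slopes, some pairs of links are left undecided. Their classification for twist knots at slopes in $(0,1)$ is conditional on a statement about Legendrian surgeries.

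The aim of this paper is a classification at every slope. We first fix some terms. For coprime $p\geq 1$ and $q$, the link $K_{n(p,q)}$ consists of $n$ parallel, coherently oriented curves in the class $p\lambda+q\mu$ on the boundary of a neighborhood of $K$. Links are unordered, and $\LL(K)$ is the set of Legendrian isotopy classes in the type $K$. The \dfn{slope} of a solid torus with convex boundary is the slope of its dividing curves, and the \dfn{width} $w(K)$ is the supremum of the slopes of solid tori in the type $K$. Solid tori have oriented cores, and nested solid tori are always concentric. Following \cite{EV}, we call $K$ \dfn{thickenable} if each solid torus in the type $K$ lies in the standard neighborhood $N(L)$ of some $L\in\LL(K)$. It is \dfn{uniformly thick} if one can always take $\tb(L)=\tbb(K)$. The unknot is not thickenable \cite{EH05}.

\begin{theorem}\label{main}
Let $K$ be thickenable, for example uniformly thick, and let $n$ and $q/p$ be arbitrary. Each Legendrian link of type $K_{n(p,q)}$ has an underlying knot in $\LL(K)$, defined up to the moves in Theorem~\ref{knots}. Two such links are Legendrian isotopic if and only if their components have the same classical invariants and their underlying knots agree up to these moves.

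No moves are needed in the following cases:
\begin{enumerate}
\item $p=1$ or $q/p>\tbb(K)$,
\item $K$ is a connected sum of two thickenable knots,
\item $K$ is the twist knot $K_{-2m}$ with $m\geq 2$.
\end{enumerate}
\end{theorem}

The theorems below also list all the links, and they need weaker hypotheses.

\begin{remark}
One would like to know that the moves are trivial for every uniformly thick knot type, so that the classification always depends on $\LL(K)$ alone. We have neither proved nor disproved this. Theorem~\ref{knots} shows that it is equivalent to the uniqueness of thickenings defined in Section~\ref{intro:unique}. Among uniformly thick twist knots, the only case left open is $K_{-2m-1}$ with slopes in $(-4,-3)$.
\end{remark}

%----------------------------------------------------------
\subsection{Cable links}
%----------------------------------------------------------
We record the classical invariants of a Legendrian knot $L$ by
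\[
x(L)=\tfrac12\bigl(\tb(L)+\rot(L),\ \tb(L)-\rot(L)\bigr)\in(\tfrac12+\Z)^2,
\]
and order such pairs coordinatewise. The stabilization $S_+$ subtracts $(0,1)$ and $S_-$ subtracts $(1,0)$. For $w\leq x(L)$, let $L_w$ be the stabilization of $L$ with $x(L_w)=w$. (We count a knot or link as a stabilization of itself.) For a link $\Lambda$, let $x(\Lambda)$ be the coordinatewise maximum of $x$ over the components.

Let $L\in\LL(K_{(p,q)})$ and $k=pq-\tb(L)$, and identify a neighborhood of $L$ with $J^1(S^1)$. We define a link $L[n]$ of type $K_{n(p,q)}$ as follows.
\begin{itemize}
\item If $k=0$, it consists of the $1$-jets of $n$ distinct constants. This is the \dfn{$n$-copy} of $L$.
\item If $k>0$, it consists of the $1$-jets of $\operatorname{Re}(c_ie^{\sqrt{-1}k\theta})$ for distinct $c_1,\dots,c_n\in\mathbb C$.
\item If $k<0$, it is $L\cup R[n-1]$, where $R$ is a ruling curve of slope $pq$ on $\partial N(L)$. This is the twisted $n$-copy of \cite{DET}. Note that $x(R)=x(L)+(k,k)$.
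\end{itemize}
Call the slope $q/p$ \dfn{regular} for $K$ if, for every $n$, each Legendrian link of type $K_{n(p,q)}$ whose components all have $\tb=pq$ is an $n$-copy.

\begin{theorem}\label{links}
Let $K$ be any knot type and $q/p$ a regular slope. Each Legendrian link $\Lambda$ of type $K_{n(p,q)}$ is a stabilization of $L[n]$ for a unique $L\in\LL(K_{(p,q)})$ with $x(L)=x(\Lambda)$. We call $L$ the \dfn{core} of $\Lambda$. Moreover:
\begin{enumerate}
\item Two such links are Legendrian isotopic if and only if their cores are isotopic and their components have the same classical invariants.
\item Let $x_1,\dots,x_n\in(\frac12+\Z)^2$ have maximum $x(L)$, and let $k=pq-\tb(L)$. If $k\geq0$, these are the invariants of a link with core $L$. If $k<0$, this holds exactly when one $x_i$ equals $x(L)$ and the others are at most $x(L)+(k,k)$.
\end{enumerate}
Conversely, if all Legendrian links of the types $K_{n(p,q)}$, $n\geq 1$, have cores, then $q/p$ is regular.
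\end{theorem}

Regularity follows from the minimal thickenability condition of Chakraborty, Etnyre, and Min \cite{CEM}.

\begin{proposition}\label{regular}
Suppose each solid torus of slope $q/p$ in the type $K$ lies in one with the same slope and two dividing curves. Then $q/p$ is regular for $K$. In particular, this holds for all slopes if $K$ is thickenable, and for all $q/p>w(K)$ if $K$ is arbitrary.
\end{proposition}

When $p=1$, Theorem~\ref{links} is already a classification in terms of $\LL(K)$, and it completes \cite[Theorem~1.13]{CEMR}. For any $K$, it reduces links to knots whenever $q/p>w(K)$, while \cite[Theorem~1.7]{CEMR} requires $q/p>\lceil w(K)\rceil$. It also applies at smaller slopes to knots that are not thickenable. For instance, each solid torus in the type of the right-handed trefoil lies in one with two dividing curves \cite{EH05,ELT}. So all slopes are regular for this knot, and the classification of its cable knots in \cite{ELT} yields that of all its cable links.

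The core refines the minimal underlying knot of \cite{CEMR}, and the proof of its existence follows the methods of \cite{DET}. For its uniqueness we adapt the cut-and-paste argument used for Seifert surfaces by Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Ka}.

%----------------------------------------------------------
\subsection{Non-integer cable knots}
%----------------------------------------------------------
It remains to classify the possible cores. Let $p\geq2$ and set
\[
r=q/p,\qquad t=\lceil r\rceil,\qquad a=pt-q,\qquad \delta(q'/p')=|pq'-qp'|,
\]
where $q'/p'$ is in lowest terms. Suppose $\tb(L)=t$ and $s\in(t-1,t)$ is rational. The basic slice $N(L)\setminus N(S_\pm L)$ contains a convex torus with two dividing curves of slope $s$, unique up to contact isotopy. Let $N^\pm_s(L)$ be the solid torus that it bounds, and let $L^\pm_{(p,q)}$ be a Legendrian divide on $\partial N^\pm_r(L)$. If $\tb(M)<t$, let $M_{(p,q)}$ be a ruling curve of slope $r$ on $\partial N(M)$.

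For $M\in\LL(K)$ with $\tb(M)\leq t$ and $0\leq i,j<p$, define
\[
M(i,j)=\begin{cases}
S_-^iS_+^j\,M_{(p,q)} & \text{if } \tb(M)<t,\\
S_-^iS_+^{j-a}\,M^+_{(p,q)} & \text{if } \tb(M)=t \text{ and } j\geq a,\\
S_-^{i-a}S_+^{j}\,M^-_{(p,q)} & \text{if } \tb(M)=t \text{ and } i\geq a.
\end{cases}
\]
We will see that the last two definitions agree when both apply. If $\tb(M)=t$ and $i,j<a$, then $M(i,j)$ is not defined. These are the diamonds of \cite{CEM}, with a corner removed from those in the top row. We call $M$ an \dfn{underlying knot} of $M(i,j)$, and of any link with core $M(i,j)$. When $p=1$, the underlying knot of a link is its core.

\begin{theorem}\label{knots}
Let $K$ be a non-trivial knot type. Suppose each solid torus in the type $K$ with slope in $[t-1,t]$ lies in a standard neighborhood of a Legendrian knot. Then each Legendrian knot of type $K_{(p,q)}$ is isotopic to some $M(i,j)$.

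The knots $M(i,j)$ and $M'(i',j')$ are isotopic if and only if $(i,j)=(i',j')$ and $M'$ is obtained from $M$ by a finite sequence of the following moves. Here $\tb(L)=\tb(L')=t$, $k\geq0$, and $s\in(t-1,r]$.
\begin{itemize}
\item[$(+)$] Replace $S_-^kL$ by $S_-^kL'$, if $N_s^+(L)$ is contact isotopic to $N_s^+(L')$ and $a+\delta(s)\leq j$.
\item[$(-)$] Replace $S_+^kL$ by $S_+^kL'$, if $N_s^-(L)$ is contact isotopic to $N_s^-(L')$ and $a+\delta(s)\leq i$.
\end{itemize}
Finally, $S_-M(p-1,j)=(S_-M)(0,j)$ and $S_+M(i,p-1)=(S_+M)(i,0)$.
\end{theorem}

Some hypothesis is needed here, since the right-handed trefoil is Legendrian simple and has a cable that is not \cite{EH05}. A description of cable knots in terms of all solid tori in the type $K$ is given in \cite{CEM}. Theorem~\ref{knots} isolates the part of that data which is not visible in $\LL(K)$.

%----------------------------------------------------------
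\subsection{Unique thickenings}\label{intro:unique}
%----------------------------------------------------------
We say $K$ has \dfn{unique thickenings} if, for each non-integer slope $s$ and each sign, $N^\pm_s(L)$ is contact isotopic to $N^\pm_s(L')$ only when $L$ is isotopic to $L'$. This says exactly that the moves above are trivial at all slopes. The analogous statement for integer $s$ is false, because distinct knots can have isotopic stabilizations.

\begin{theorem}\label{sums}
If $K_1$ is thickenable, then $K_1\#K_2$ is thickenable for every knot type $K_2$. If $K_2$ is also thickenable, then $K_1\#K_2$ has unique thickenings.
\end{theorem}

So for an arbitrary knot $K_0$ and two negative torus knots $T$ and $T'$, all Legendrian cable links of $K=K_0\#T\#T'$ are classified in terms of $\LL(K)$.

We index the twist knots as in \cite{CEMR,ENV}. The knots $K_{-2m}$ with $m\geq2$ are uniformly thick by \cite[Theorem~1.5]{CEMR}.

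\begin{theorem}\label{twist}
The twist knots $K_{-2m}$ with $m\geq2$ have unique thickenings.
\end{theorem}

The new case is $s\in(0,1)$. It makes the classification in \cite[Theorem~1.19]{CEMR} unconditional. In particular, at these slopes the cable knot has exactly $2\lceil m^2/2\rceil$ representatives with maximal $\tb$. The hypothesis on Legendrian surgeries in that theorem is known for $m=2$ by \cite{BEE}. Our proof avoids that hypothesis and does not establish it.

\begin{example}
Let $K=K_{-2m}$ with $m\geq 2$, and let $0<q/p<1$, so that $t=1$ and $a=p-q$. By \cite{ENV} there are distinct $L,L'\in\LL(K)$ with $\tb=1$ and $S_\pm L=S_\pm L'$ for both signs. The knots $R=L(a,a)$ and $R'=L'(a,a)$ are distinct. However, $S_+^qR=(S_+L)(a,0)=S_+^qR'$, and likewise $S_-^qR=S_-^qR'$.

In each of $R[2]$ and $R'[2]$, stabilize one component $q$ times positively and the other $q$ times negatively. The resulting links are component-wise isotopic, but they have the distinct cores $R$ and $R'$. So the assertion in \cite[Theorem~1.21]{CEMR} that these links are determined by their components does not hold for slopes in $(0,1)$.
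\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cable links}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we prove Theorem~\ref{links} and Proposition~\ref{regular}. Throughout the paper we use the following facts from convex surface theory \cite{EH01,Ho00}. A curve on a convex surface is \dfn{efficient} if it meets the dividing set minimally in its isotopy class.
\begin{enumerate}
\item[(F1)] A torus or annulus containing Legendrian curves of non-positive twisting can be made convex by a $C^0$-small isotopy fixing them. The twisting of each curve is then $-\frac12$ times its number of intersections with the dividing set. A bigon between a curve and the dividing set gives a destabilization. Efficient Legendrian curves on a torus may be taken to be ruling curves or Legendrian divides, and their stabilizations can be realized on the same torus.
\item[(F2)] If $V\subset V'$ are solid tori of slopes $\sigma$ and $\sigma'$, then $\sigma\leq\sigma'$. If $\sigma<\sigma'$, each rational slope in $[\sigma,\sigma']$ is realized by an intermediate torus with two dividing curves. Each rational slope at most $\sigma$ is realized by such a torus inside $V$. A solid torus with two dividing curves of integer slope is a standard neighborhood $N(L)$, and each Legendrian core curve of $N(L)$ is a stabilization of $L$.
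\end{enumerate}

Put $J=K_{(p,q)}$ and $f=pq$. Then $K_{n(p,q)}$ consists of $n$ parallel copies of $J$ with framing $f$, and the twisting of a component is $\tb-f$. Call an annulus \dfn{ruled} if it is foliated by Legendrian circles.

\begin{lemma}\label{ruled}
Suppose a ruled annulus has a leaf $L$ of type $J$ and induces the framing $f$. Then any $n$ leaves form a link isotopic to $L[n]$.
\end{lemma}

\begin{proof}
Slide the leaves close to $L$. In $J^1(S^1)$, the leaves near $L$ are the $1$-jets of functions $h_\tau$ with $h_0=0$. Since the annulus is embedded, $g=\partial_\tau h_\tau|_{\tau=0}$ has only simple zeros. Comparing framings shows that there are $2k$ of them, where $k=f-\tb(L)$. For small $\tau$, linear interpolation from $h_\tau$ to $\tau g$ keeps distinct leaves disjoint. We then deform $g$ to $\pm\cos k\theta$ through functions with simple zeros.
\end{proof}

The next lemma is essentially contained in \cite{CEMR,DET}.

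\begin{lemma}\label{standard}
Let $L\in\LL(J)$.
\begin{enumerate}
\item If $\tb(L)\leq f$, then applying $S_\pm$ to every component of $L[n]$ gives $(S_\pm L)[n]$.
\item Two stabilizations of $L[n]$ are isotopic if their components have the same classical invariants. When $\tb(L)>f$, we assume here that the component $L$ is not stabilized.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), realize $L$ as an efficient curve of slope $f$ on $\partial N(L)$, and $S_\pm L$ as a parallel curve with a finger pushed across a dividing curve. The annulus $B$ between them has one boundary-parallel dividing arc. Flow $B$ along a transverse contact vector field to get $n$ disjoint copies. By Lemma~\ref{ruled}, their boundaries form $L[n]$ and $(S_\pm L)[n]$. The copies of $B$ exhibit the second link as the stated stabilization of the first.

For (2), stabilization is well defined, so we only need to permute components. Let $k=f-\tb(L)$. If $k>0$, any permutation is realized by moving the points $c_i$ in $\mathbb C$. If $k<0$, the same applies to $R[n-1]$.

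Suppose $k=0$. The zero section, stabilized once, can be drawn in an arbitrarily thin slab as a zigzag whose tangent lines all have positive slope, or all have negative slope. A vertical translation then carries it past the $1$-jet of a constant. So any component that is to be stabilized can be exchanged with a neighbor before the remaining stabilizations are performed. These exchanges suffice.
\end{proof}

\begin{proposition}\label{existence}
Let $q/p$ be regular and let $\Lambda$ be a Legendrian link of type $K_{n(p,q)}$. If all components have $\tb\leq f$, then $\Lambda$ is a stabilization of some $L[n]$ with $\tb(L)\leq f$. If a component $L$ has $\tb(L)>f$, then $\Lambda$ is obtained from $L[n]$ by stabilizing the other components.
\end{proposition}

\begin{proof}
In the first case, put $\Lambda$ on a convex torus as a family of parallel curves. If it is not efficient, an innermost bigon gives a destabilization whose components still have $\tb\leq f$. Repeating this, we may assume that $\Lambda$ is efficient. If it meets the dividing set, it consists of ruling curves and Lemma~\ref{ruled} applies. Otherwise all its components have $\tb=f$, and it is an $n$-copy by regularity.

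Now let $\tb(L)=f+k$ with $k>0$. We claim that in any such link the other components have twisting at most $-k$. Stabilize those with positive twisting until their twisting is zero. Then put all the other components on a convex torus $T$ that bounds a solid torus containing $N(L)$. Its slope is at least $f+k$, so each curve of slope $f$ meets the dividing set at least $2k$ times. Hence no stabilization was needed, and the claim holds.

Destabilize the other components as far as possible. They are then ruling curves on such a torus $T$. Take a convex annulus from a ruling curve $R$ of slope $f$ on $\partial N(L)$ to one of them, say $\Lambda_2$. A boundary-parallel dividing arc along $\Lambda_2$ would give a further destabilization. One along $R$ would give a parallel copy of $L$ with twisting $1-k$, against the claim. So all dividing arcs cross the annulus, and we may take it to be ruled. By Lemma~\ref{ruled}, the other components can be slid along $T$ to form $\Lambda_2[n-1]$ near $\Lambda_2$. The annulus then carries them to $R[n-1]$ in the complement of $L$.
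\end{proof}

\begin{corollary}\label{compare}
Let $q/p$ be regular and let $C\cup C'$ be a Legendrian link of type $K_{2(p,q)}$. Then $C_w$ is isotopic to $C'_w$ whenever $w\leq x(C)$ and $w\leq x(C')$. If $\tb(C)\leq\tb(C')=f$, then $C$ is a stabilization of $C'$.
\end{corollary}

\begin{proof}
By Proposition~\ref{existence}, $C$ and $C'$ are stabilizations of one knot $L$. In the second case $\tb(L)\leq f$, so $L=C'$.
\end{proof}

We now come to the uniqueness of the core.

\begin{proposition}\label{uniqueness}
Let $q/p$ be regular. If $\Lambda$ is a stabilization of both $L[n]$ and $L'[n]$, and $x(L)=x(L')=x(\Lambda)$, then $L$ is isotopic to $L'$.
\end{proposition}

\begin{proof}
Write $w=x(\Lambda)$. If some component has $x=w$, then $L$ and $L'$ are both isotopic to it. Otherwise $\tb(L)=\tb(L')\leq f$. Pass to a sublink $\Lambda_1\cup\Lambda_2$ whose components attain the two coordinates of $w$. Both components have $\tb<f$. We may assume that $J$ is non-trivial, since the unknot is Legendrian simple \cite{EF}.

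Let $E$ be the complement of thin standard neighborhoods $N_1$ and $N_2$ of $\Lambda_1$ and $\Lambda_2$, with ruling slope $f$. Since $f>\tb(\Lambda_i)$, the ruling curves on $\partial N_i$ are Legendrian isotopic to $\Lambda_i$. A \dfn{spanning annulus} is a properly embedded annulus in $E$ bounded by one ruling curve on each $\partial N_i$. It is \dfn{good} if it contains an essential Legendrian curve $C$ with $x(C)\geq w$.

There is a good annulus $A$ with $C=L$. Indeed, $L[3]$ lies on a ruled annulus, its middle component is isotopic to $L$, and $\Lambda_1\cup\Lambda_2$ is a stabilization of the outer two. We stabilize, choose the $N_i$ disjoint from the middle component, and adjust the annulus smoothly near its boundary. Similarly, there is a good annulus $A'$ with $C=L'$. The proposition follows from three observations.

\smallskip
\noindent\emph{Each neighborhood of a spanning annulus contains a good one.} Make the annulus convex, and Legendrian realize an efficient essential curve $C$. The subannulus between $C$ and $\partial N_i$ has no boundary-parallel dividing arcs along $C$. Suppose it has $b$ of them along $\partial N_i$. Then $\tb(C)-\tb(\Lambda_i)=b$. The difference of the Euler characteristics of its positive and negative regions is at most $b$ in absolute value, so $|\rot(C)-\rot(\Lambda_i)|\leq b$. Thus $x(C)\geq x(\Lambda_i)$ for $i=1,2$, which gives $x(C)\geq w$.

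\smallskip
\noindent\emph{If two good annuli are disjoint, their curves $C$ and $C'$ satisfy $C_w=C'_w$.} The curves cobound an annulus made from parts of the two given annuli and part of $\partial N_1$. So $C\cup C'$ has type $K_{2(p,q)}$, and Corollary~\ref{compare} applies.

\smallskip
\noindent\emph{There is a sequence of spanning annuli from $A$ to $A'$ in which consecutive ones are disjoint.} Let $A_1$ be a parallel copy of $A$ that is transverse to $A'$ and has boundary disjoint from $\partial A'$. Then $A_1\cap A'$ consists of circles. Since $J$ is non-trivial, a circle is essential in one annulus exactly when it is essential in the other.

If some circle is inessential, take an innermost disk in $A'$ and use it to replace the disk in $A_1$ with the same boundary. Otherwise, let $\gamma$ be the circle closest to $\partial N_1$ in $A'$. Join the part of $A'$ between $\partial N_1$ and $\gamma$ to the part of $A_1$ between $\gamma$ and $\partial N_2$. In both cases, push the new annulus into the quadrant formed by its two pieces, moving its boundary through ruling curves. The result is a spanning annulus $A_2$ that misses $A_1$ and meets $A'$ in fewer circles. Induction gives the sequence.

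\smallskip
By the first observation, we can make the intermediate annuli good while keeping consecutive ones disjoint. The second then gives $L=L_w=L'_w=L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
Choose $L$ as in Proposition~\ref{existence}. If $\tb(L)>f$, then $x(L)=x(\Lambda)$ already. If $\tb(L)\leq f$ and $x(L)\neq x(\Lambda)$, then all components have been stabilized with some common sign. By Lemma~\ref{standard}(1) we may replace $L$ by its stabilization of that sign. Repeating this gives a core, which is unique by Proposition~\ref{uniqueness}.

Item~(1) now follows from Lemma~\ref{standard}(2), and Item~(2) from the invariants of the components of $L[n]$. For the converse, suppose all components of $\Lambda$ have $\tb=f$ and $\Lambda$ is a stabilization of $L[n]$, where $n\geq2$. Then $\tb(L)=f$, since otherwise $L[n]$ has a component with $\tb<f$. So $\Lambda$ is the $n$-copy of $L$.
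\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
Suppose all components of $\Lambda$ have $\tb=pq$. Put $\Lambda$ on the convex boundary of a solid torus $V$ in the type $K$. It misses the dividing set, so $V$ has slope $q/p$ and we may take the components to be Legendrian divides. Choose solid tori $V''\subset V\subset V'$ such that $V''$ and $V'$ have two dividing curves of slope $q/p$.

The layers $V\setminus V''$ and $V'\setminus V$ are non-rotative. By \cite[Section~5]{Ho00}, each is an $S^1$-invariant contact structure on the product of $S^1$ with an annulus, where the circles have slope $q/p$. The circles over the dividing set of the annulus are Legendrian, and those over its endpoints are the Legendrian divides of the boundary tori. Let $\mathcal A$ be the union of the two annuli. It has no boundary-parallel dividing arc, as this would give a bypass changing the slope. It has no contractible dividing curve, by tightness. So its dividing set consists of two arcs running across $\mathcal A$. Hence $\Lambda$ lies on two ruled annuli that end on the two Legendrian divides of $\partial V''$.

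Now $V''$ contains a basic slice adjacent to its boundary. In the standard model of a basic slice, this boundary is a perturbation of a torus foliated by Legendrian circles of slope $q/p$. The part of that torus lying inside the slice is a ruled annulus joining the two divides. Slide all components of $\Lambda$ onto this third annulus. By Lemma~\ref{ruled}, they form an $n$-copy.

The last sentence of the proposition follows from (F2) and the definition of $w(K)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-integer cable knots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we prove Theorem~\ref{knots}, and we assume its hypotheses throughout. By (F2) and Proposition~\ref{regular}, the slopes $t-1$, $r$, and $t$ are regular. Two curves of the same slope on nested tori form a cable link. So Corollary~\ref{compare} applies to them when the slope is one of these three. We refer to this as \dfn{comparing} the curves.

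\begin{lemma}\label{nolarge}
Each Legendrian knot of type $K_{(p,q)}$ has $\tb\leq pq$.
\end{lemma}

\begin{proof}
Otherwise there is such a knot $\Lambda$ with $\tb=pq+1$. A ruling curve $R$ of slope $pq$ on $\partial N(\Lambda)$ has twisting $-1$. Put $R$ on the convex boundary of a solid torus $V$ in the type $K$ that contains $\Lambda$ as a $(p,q)$-curve. The slope of $V$ is $r$ or a Farey neighbor of $r$, so it lies in $[t-1,t]$. Thus $V$ lies in a standard neighborhood. But a $(p,q)$-curve in a universally tight solid torus has non-positive twisting, by \cite{EH05} or \cite[Proposition~3.2]{Mc}.
\end{proof}

For a Legendrian $(p_0,q_0)$-cable, put $y=x-\frac12(p_0-1)q_0\,(1,1)$. Let $T$ be the convex boundary of a solid torus, and let half of its dividing set represent $p'\lambda+q'\mu$ with $p'\geq1$. By \cite[Lemma~2.2]{EH05}, an efficient $(p_0,q_0)$-curve on $T$ has
\begin{equation}\label{linear}
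y=\tfrac12\bigl(q_0-|p_0q'-q_0p'|\bigr)(1,1)+\tfrac12\bigl(p_0\rho_\lambda+q_0\rho_\mu\bigr)(1,-1).
\end{equation}
Here $\rho_\lambda$ and $\rho_\mu$ are the rotation numbers of an efficient longitude and meridian. The Bennequin inequality gives $|\rho_\mu|\leq p'-1$.

On $\partial N(M)$ we have $\rho_\mu=0$ and $\rho_\lambda=\rot(M)$. On $\partial N_s^\pm(L)$, the relative Euler class of the layer out to $\partial N(L)$ gives $\rho_\mu=\pm(p'-1)$ and $\rho_\lambda=\rot(L)\pm(t-q')$. So for $\tb(M)<t=\tb(L)$ and $s\in(t-1,r]$, efficient $(p,q)$-curves have
\begin{equation}\label{values}
y=\begin{cases}
p\,x(M) & \text{on } \partial N(M),\\
p\,x(L)-(a,a) & \text{on } \partial N(L),\\
p\,x(L)-(0,a+\delta(s)) & \text{on } \partial N_s^+(L),\\
p\,x(L)-(a+\delta(s),0) & \text{on } \partial N_s^-(L).
\end{cases}
\end{equation}
Comparing $L^\pm_{(p,q)}$ with a ruling curve on $\partial N(L)$ shows that the two definitions of $L(i,j)$ agree. In all cases $y(M(i,j))=p\,x(M)-(i,j)$.

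By (F2), a solid torus $W\subset N(L)$ with two dividing curves of slope $s\in(t-1,t)$ is one of the $N_s^\pm(L)$. Its sign is the sign of $\rho_\mu$. Hence $W$ determines both this sign and the knot $S_\pm L$, whose neighborhood it contains. In particular, $W$ determines $x(L)$.

Now fix a Legendrian knot $\Lambda$ of type $K_{(p,q)}$. Since $p$ and $q$ are not both even, we can write uniquely
\[
y(\Lambda)=pz-(i,j),\qquad z\in(\tfrac12+\Z)^2,\quad 0\leq i,j<p.
\]
Note that $y(\Lambda)\leq pw$ implies $z\leq w$, for $w\in(\frac12+\Z)^2$. By Lemma~\ref{nolarge}, $\Lambda$ lies on a convex torus $T$ bounding a solid torus $V$ in the type $K$. Let $\sigma$ be the slope of $V$. We call $T$ \dfn{interior} if $t-1<\sigma<t$.

\begin{lemma}\label{bounds}
\begin{enumerate}
\item If $\sigma\leq t-1$ and $\ell\subset T$ is an efficient Legendrian curve of slope $t-1$, then $y(\Lambda)\leq p\,x(\ell)$.
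\item If $\sigma\geq t$ and $\ell\subset T$ is an efficient Legendrian curve of slope $t$, then $y(\Lambda)\leq p\,x(\ell)-(a,a)$.
\item If $T$ is interior, then $V$ contains a solid torus $W$ with two dividing curves of slope $s=\min(\sigma,r)$ such that $\Lambda$ is a stabilization of an efficient curve on $\partial W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) we may assume that $\Lambda$ is efficient. Let $x_g$ be the value of $x$ on an efficient curve of integer slope $g$. In the first two cases, \eqref{linear} is linear on the cone spanned by $(1,t-1)$ and $(1,t)$. So $y(\Lambda)=(p-a)x_t+a\,x_{t-1}$. Moreover
\[
x_t-x_{t-1}=\tfrac12(1\mp p')(1,1)+\tfrac12\rho_\mu(1,-1),
\]
with the upper sign in case (1) and the lower sign in case (2). This is at most $(0,0)$ in case (1) and at least $(1,1)$ in case (2), and both claims follow.

For (3), first let $\sigma\geq r$. Take any $W$ of slope $r$ with two dividing curves, and compare $\Lambda$ with a Legendrian divide on $\partial W$. If $\sigma<r$, obtain $W$ from $V$ by attaching bypasses that reduce the number of dividing curves. Each attaching arc meets three distinct dividing curves and misses some efficient curve of slope $r$. That curve survives on the next torus, so the value of $x$ on efficient curves does not decrease. Now compare $\Lambda$ with an efficient curve on $\partial W$.
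\end{proof}

We attach to $T$ a non-empty set $U(T)\subset\LL(K)$ of knots with $x=z$. If $T$ is not interior, let $U(T)=\{\ell_z\}$, with $\ell$ as in Lemma~\ref{bounds}. Comparing with $\ell$ shows that in this case
\begin{equation}\label{cores}
U(T)=\{C_z\}\ \text{ for any Legendrian core curve $C$ of $V$ with } x(C)\geq z.
\end{equation}
If $T$ is interior, let
\[
U(T)=\{L_z : V\subset N(L),\ \tb(L)=t\}.
\]
Such knots $L$ exist by the hypothesis and (F2). They satisfy $x(L)\geq z$ by Lemma~\ref{bounds}(3) and \eqref{values}. For fixed $z$, the set $U(T)$ depends only on the contact isotopy class of $T$.

\begin{lemma}\label{onetorus}
For each $M\in U(T)$, the knot $M(i,j)$ is defined and is isotopic to $\Lambda$. Any two elements of $U(T)$ are equal or differ by a move.
\end{lemma}

\begin{proof}
Suppose $T$ is not interior. Push $\ell$ into $V$ and stabilize it, to get $N(M)\subset V$. If $\tb(M)<t$, compare $\Lambda$ with $M_{(p,q)}$. If $\tb(M)=t$, then $M=\ell$ and $i,j\geq a$ by Lemma~\ref{bounds}(2), and we compare $\Lambda$ with $M^+_{(p,q)}$.

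Suppose $T$ is interior, with $V\subset N(L)$ and $M=L_z$. Take $W$ as in Lemma~\ref{bounds}(3). The two signs are symmetric, so assume $W=N_s^+(L)$. Then
\begin{equation}\label{under}
y(\Lambda)\leq p\,x(L)-(0,a+\delta(s)).
\end{equation}
If $z\leq x(S_+L)$, we may take $N(M)\subset W$ and compare $\Lambda$ with $M_{(p,q)}$. Otherwise $M=S_-^kL$ with $k\geq0$, and \eqref{under} gives $j\geq a+\delta(s)$. If $k=0$, compare the efficient curve on $\partial W$ with $L^+_{(p,q)}$. If $k\geq1$, then $y(\Lambda)\leq p\,x(L)-(a,a)$. We then compare $\Lambda$ with a ruling curve on $\partial N(L)$, and that curve with $M_{(p,q)}$. In each case $\Lambda=M(i,j)$.

Finally, suppose also $V\subset N(L')$ with $\tb(L')=t$. Then $W=N_s^+(L')$, so $S_+L=S_+L'$. If $z\leq x(S_+L)$, this gives $L_z=L'_z$. Otherwise $L_z=S_-^kL$, $L'_z=S_-^kL'$, and $j\geq a+\delta(s)$. This is a move of type $(+)$.
\end{proof}

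\begin{lemma}\label{twotori}
Suppose $T$ and $T'$ are convex tori that each contain a copy of $\Lambda$ and bound nested solid tori $V\subset V'$. Then $U(T)\cap U(T')\neq\emptyset$.
\end{lemma}

\begin{proof}
If both tori are interior, then $U(T')\subset U(T)$. If neither is, apply \eqref{cores} to $T'$ with $C=\ell\subset T$. If only $T$ is interior, then $V'$ has slope at least $t$. So there is a knot $L$ with $\tb(L)=t$ and $V\subset N(L)\subset V'$, and we apply \eqref{cores} to $T'$ with $C=L$. If only $T'$ is interior, choose $N(L)\supset V'$ with $\tb(L)=t$. Then $\ell\subset T$ is a stabilization of $L$ by (F2), so $\ell_z=L_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{knots}]
Lemma~\ref{onetorus} shows that each Legendrian cable is some $M(i,j)$, and the classical invariants determine $(i,j)$.

Suppose $M=S_-^kL$ and $M'=S_-^kL'$ differ by a move of type $(+)$. By \eqref{values}, the torus $T=\partial N_s^+(L)$ contains a knot $\Lambda$ with $y(\Lambda)=p\,x(M)-(i,j)$. Both $M$ and $M'$ lie in $U(T)$, so $M(i,j)=\Lambda=M'(i,j)$. Moves of type $(-)$ are treated in the same way.

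Conversely, the knot $M(i,j)$ lies on a convex torus $T$ with $M\in U(T)$. Indeed, we take $T=\partial N(M)$ and use \eqref{cores} if $\tb(M)<t$, and we take $T=\partial N_r^\pm(M)$ if $\tb(M)=t$. Suppose $\Lambda=M(i,j)=M'(i,j)$, and let $T$ and $T'$ be the corresponding tori through $\Lambda$. Since $K$ is non-trivial and $p\geq2$, the cabling annulus in the exterior of $\Lambda$ is unique up to isotopy. So $T$ and $T'$ are smoothly isotopic fixing $\Lambda$; see \cite{CEM}.

By discretization of isotopy \cite{Co,Ho02}, $T$ and $T'$ are joined by a sequence of convex tori through $\Lambda$, each obtained from the previous one by a bypass. After a small contact isotopy, consecutive tori bound nested solid tori. Lemmas~\ref{onetorus} and~\ref{twotori} now connect $M$ to $M'$ by moves.

For the last assertion, realize the stabilization of $M(i,j)$ on the same torus $T$ and apply Lemma~\ref{onetorus}.
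\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thickenings of connected sums}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Etnyre and Honda \cite{EH05} showed that a connected sum of uniformly thick knots is uniformly thick. The point of this section is that a thickening can be found inside either summand separately, and that this forces uniqueness.

Let $N$ be a solid torus in the type $K=K_1\#K_2$, with exterior $E$. A \dfn{flag} is an annulus $B\subset E$ that meets $\partial N$ in one of its boundary circles, a meridian, and whose other boundary circle is Legendrian with $\tb=-1$.

\begin{lemma}\label{flags}
\begin{enumerate}
\item If $B$ is a flag, each neighborhood of $N\cup B$ contains a standard neighborhood of a Legendrian knot that contains $N$.
\item Suppose a meridional annulus splits $E$ into exteriors $E_1$ and $E_2$ of $K_1$ and $K_2$. If $K_1$ is thickenable, then $E_1$ contains a flag disjoint from the annulus.
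\end{enumerate}
\end{lemma}

\begin{proof}
For (1), thicken $N$ along $B$ to a solid torus that has the Legendrian circle as a meridian on its boundary. Make the boundary convex, keeping this circle fixed. The meridian meets the dividing set twice, so there are two dividing curves of integer slope.

For (2), the union $N\cup E_2$ is a solid torus in the type $K_1$. It lies in the interior of some $N(L_1)$. A meridional ruling curve on $\partial N(L_1)$ has $\tb=-1$. Join it to a meridian in $\partial N\cap E_1$ by an annulus in the layer between the two solid tori.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
The first statement is immediate from Lemma~\ref{flags}. For the second, suppose $N$ has two dividing curves of slope $s\in(t-1,t)$. We must show that all knots $L$ with $\tb(L)=t$ and $N\subset N(L)$ are isotopic. As noted after \eqref{values}, they all have the same classical invariants.

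Suppose a solid torus $X\supset N$ contains such a neighborhood $N(L)$. Since $K$ is thickenable, $X$ lies in some $N(L_0)$, and $L$ is a stabilization of $L_0$. So the isotopy class of $L$ depends only on $X$, and we denote it by $L(X)$. It does not change when $X$ is enlarged.

Let $B$ be a flag. By Lemma~\ref{flags}(1) and (F2), $L(X)$ is defined for each solid torus $X$ containing $N\cup B$ in its interior. Any two such solid tori contain a common regular neighborhood of $N\cup B$. So we obtain a class $L(B)$. If $B$ and $B'$ are disjoint flags, a regular neighborhood of $N\cup B\cup B'$ shows that $L(B)=L(B')$.

Now let $A$ be a meridional annulus splitting $E$ into exteriors of $K_1$ and $K_2$. By Lemma~\ref{flags}(2), there are flags on both sides of $A$. Flags on opposite sides are disjoint, so all flags that miss $A$ give the same class, which we call $L(A)$. If $A'$ is another such annulus disjoint from $A$, a flag on the side of $A$ away from $A'$ misses both. So $L(A)=L(A')$. Any smooth isotopy of $A$ can be subdivided, using push-offs, into steps between disjoint annuli. Hence $L(A)$ depends only on the smooth isotopy class of $A$.

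Finally, let $N\subset N(L)$ with $\tb(L)=t$. The layer $N(L)\setminus N$ contains a flag $B$ with $L(B)=L$. This flag can be shrunk smoothly into a collar of $\partial E$, so a fixed annulus $A$ can be isotoped off $B$. Therefore $L=L(A)$, whichever $L$ we started with.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thickenings of twist knots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $K=K_{-2m}$ with $m\geq2$, and let $E$ be its exterior. We have $\tbb(K)=1$, and the representatives with $\tb=1$ have $\rot=0$ \cite{ENV}. We use sutured Floer homology over $\Z/2$, with its naturality \cite{JTZ} and the contact gluing maps of \cite{HKM}. Write $H_s=SFH(-E,-\Gamma_s)$, where $\Gamma_s$ consists of two curves of slope $s$. This group splits over relative $\mathrm{Spin}^c$ structures, which form an affine copy of $\Z$. The gluing maps respect this grading up to a shift.

A representative $L$ with $\tb=1$ has a contact class $EH(L)\in H_1$. Attaching a basic slice of either sign from slope $1$ to the meridional slope gives two classes $\theta_\pm(L)\in H_\infty$. By \cite{SV}, these are the knot Floer invariants of $L$ with its two orientations. We label them so that $\theta_\pm$ is unchanged by $S_\pm$.

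\begin{lemma}\label{injective}
For $k\geq1$, the group $H_{1/k}$ is supported in three consecutive gradings, with dimensions $m$, $2mk-1$, and $m$. Each bypass map $\psi\colon H_{1/k}\to H_{1/(k+1)}$ sends the middle summand injectively into the middle summand.
\end{lemma}

\begin{proof}
The knot $K$ is alternating, with $\tau=1$ and Alexander polynomial $mT-(2m-1)+mT^{-1}$. So its knot Floer complex is that of the right-handed trefoil together with $m-1$ squares \cite{Pe}. Its immersed curve therefore consists of the trefoil curve and $m-1$ figure-eight curves, each encircling the punctures at heights $\pm\frac12$. By \cite{HRW}, the dimension of a summand of $H_s$ is the minimal intersection number of this curve with a lift of the arc of slope $s$ joining two punctures.

Consider the arc of slope $1/k$ from height $-\frac12$ to height $\frac12$. It meets a figure-eight curve once in each end column and twice in each of the $k-1$ columns between, so $2k$ times in all. It meets $k$ sloped segments and $k-1$ vertical segments of the trefoil curve. The total is $2mk-1$. The two adjacent lifts meet each of the $m$ components once, and the remaining lifts miss the curve. Similarly, the arcs of slope $0$ at heights $\pm\frac12$ meet each component twice, and the other arcs of slope $0$ miss the curve. So each summand of $H_0$ has dimension at most $2m$.

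Honda's bypass triangle (see \cite[Section~6]{EVZ}) gives an exact sequence
\[
H_{1/k}\xrightarrow{\ \psi\ }H_{1/(k+1)}\longrightarrow H_0 .
\]
On the middle summand of $H_{1/(k+1)}$, the second map has a kernel of dimension at least $2m(k+1)-1-2m=2mk-1$. This kernel is the image of a single summand of $H_{1/k}$. Since $2mk-1>m$, that summand is the middle one, and $\psi$ is injective on it.
\end{proof}

Next we show that the pair $(\theta_+,\theta_-)$ determines a representative. From now on, diffeomorphisms between copies of $(S^3,K)$ preserve both orientations and are standard on standard neighborhoods. Twists along the boundary torus do not affect $\theta_\pm$. Indeed, the meridional twist is isotopic to the identity through maps preserving $\Gamma_\infty$, and the longitudinal twist is realized by the contact isotopy that slides the knot along itself.

We recall the following from \cite[Section~3]{ENV}. Each representative with $\tb=1$ has a front consisting of a clasp and a box of $2m-2$ half twists. The half twists have types $Z^\pm$ and $S^\pm$, with alternating signs. Let $\KK_{b,c}$, for $0\leq b,c<m$, be such a front with $b$ letters $Z^+$ and $c$ letters $Z^-$. Put $\bar b=m-1-b$.
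\begin{enumerate}
\item[(T1)] Fronts with the same $b$ and $c$ are related by Legendrian isotopies that transpose letters inside the box or move an end letter around to the other end.
\item[(T2)] After one application of $S_\pm$, a letter $Z^\pm$ can be changed to $S^\pm$ by a Legendrian isotopy inside the box.
\item[(T3)] Rotation by $\pi$ about the vertical axis is the end of a contact isotopy, and it takes $\KK_{b,c}$ to $\KK_{\bar b,\bar c}$. Reversing the orientation of $\KK_{b,c}$ gives $\KK_{c,b}$.
\end{enumerate}
We also need the computation of Ozsv\'ath and Stipsicz \cite[Section~4]{OS}.
\begin{enumerate}
\item[(T4)] The mapping class group $G$ of $(S^3,K)$ has order two. The classes $\theta_-(\KK_{b,b})$ for $0\leq b<m$, transported to one copy of $K$ by suitable diffeomorphisms, are pairwise distinct.
\end{enumerate}

\begin{lemma}\label{detect}
Let $L,L'\in\LL(K)$ have $\tb=1$. If a diffeomorphism $h\colon(S^3,L)\to(S^3,L')$ satisfies $h_*\theta_\pm(L)=\theta_\pm(L')$ for both signs, then $L$ is isotopic to $L'$.
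\end{lemma}

\begin{proof}
Let $C$ be the circle around the two strands of the box, oriented in the same way in all the fronts. It links a band of the genus one Seifert surface, which is incompressible, so it is non-trivial in the knot group. Since $K$ is hyperbolic, $C$ is not freely homotopic to its reverse.

The isotopies in (T1) and (T2) preserve $C$ with its orientation, while the rotation in (T3) reverses it. As $G$ has order two, there are exactly two classes of diffeomorphisms between any two of the fronts. One preserves $C$, and we call it \dfn{even}. The other reverses $C$. We use the even maps to identify the groups $H_\infty$ of all the fronts.

By (T1) and (T2), the class $u_b=\theta_-(\KK_{b,c})$ depends only on $b$. By (T3), the non-trivial element of $G$ takes $u_b$ to $u_{\bar b}$. So the set $\{u_0,\dots,u_{m-1}\}$ is $G$-invariant, and by (T4) it has at least $m$ elements. Hence the $u_b$ are distinct. Reversing orientations, we see in the same way that $\theta_+(\KK_{b,c})$ determines $c$.

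Write $L=\KK_{b,c}$ and $L'=\KK_{b',c'}$. Composing $h$ with the rotation in (T3) if necessary, we may assume that $h$ is even. Then $b=b'$ and $c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
Let $s$ be a non-integer slope. If $s<0$, the Legendrian divides on the tori $\partial N_s^\pm(L)$ are pairwise non-isotopic as $L$ ranges over the representatives with $\tb=\lceil s\rceil$. This is part of \cite[Theorem~1.18]{CEMR}, which rests on work of Wan and Zhou \cite{WZ}. So only $s\in(0,1)$ remains, and the two signs are symmetric.

Suppose a contact isotopy takes $N_s^+(L)$ to $N_s^+(L')$, where $\tb(L)=\tb(L')=1$. Choose $k$ with $1/k\leq s$. The image of $N_{1/k}^+(L)$ is a solid torus in $N(L')$ with slope $1/k$ and positive sign. So we may assume that $s=1/k$.

Let $E_L$ and $E_{L'}$ be the complements of $N(L)$ and $N(L')$. The layers $N(L)\setminus N^+_{1/k}(L)$ and $N(L')\setminus N^+_{1/k}(L')$ are copies of one contact manifold $\Theta$. The isotopy gives a contactomorphism $E_L\cup\Theta\to E_{L'}\cup\Theta$. It preserves the meridian, the longitude, and the signs of the regions of the boundary. By uniqueness of collars, it is isotopic as a map of sutured manifolds to $h\cup\mathrm{id}_\Theta$, for some diffeomorphism $h\colon E_L\to E_{L'}$.

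Let $\Psi\colon H_1\to H_{1/k}$ be the gluing map of $\Theta$. It is a composition of the bypass maps in Lemma~\ref{injective}. By naturality,
\[
\Psi\bigl(h_*EH(L)\bigr)=\Psi\bigl(EH(L')\bigr).
\]
Since $\rot(L)=\rot(L')=0$, the relative Euler classes of both complements vanish. So $h_*EH(L)$ and $EH(L')$ lie in the middle summand of $H_1$, and they are equal by Lemma~\ref{injective}. Attaching basic slices gives $h_*\theta_\pm(L)=\theta_\pm(L')$. By Lemma~\ref{detect}, $L$ is isotopic to $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{regular}, all slopes are regular for $K$. So by Theorem~\ref{links}, a link is determined by its core and the invariants of its components, and these invariants determine those of the core. If $p=1$, we are done. If $p\geq2$, apply Theorem~\ref{knots} to the core. When $q/p>\tbb(K)$, no representative has $\tb=t$, so there are no moves. Cases (2) and (3) follow from Theorems~\ref{sums} and~\ref{twist}.
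\end{proof}

\end{document}
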